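\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}

\newcommand{\bd}{\mathrm{bd}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\oarr}{\mathrel{\circ\!\!\rightarrow}}
\newcommand{\oo}{\mathrel{\circ\!\!-\!\!\circ}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Counting Markov Equivalent Ancestral Graphs]{Counting and Sampling Markov Equivalent Ancestral Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

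\begin{document}

\begin{abstract}
When a causal system has hidden variables, conditional independences determine its maximal ancestral graph only up to Markov equivalence. Markov equivalent directed acyclic graphs can be counted and sampled in polynomial time. We show that for maximal ancestral graphs counting is \#P-complete, approximation within a factor $2^{\gamma n}$ is NP-hard for some $\gamma>0$, and polynomial-time sampling implies NP${}={}$RP. This holds even for the class of a bi-directed or directed acyclic graph with $n$ vertices of bounded degree. Without the degree bound the factor becomes $2^{\gamma n^2}$. If no edge has exactly one undetermined mark, however, then counting is polynomial-time equivalent to computing the number of partial orders on $n$ elements.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A maximal ancestral graph (MAG) represents the conditional independences among the observed variables of a directed acyclic graph (DAG) with hidden variables \citep{rs02}. Different MAGs may represent the same independences, in which case they are called Markov equivalent. For example, the four graphs in Figure~\ref{fig:intro} form an equivalence class. They disagree on whether variable $1$ is a cause of variable $2$, and no test of conditional independence can decide between them. The size of a class measures this ambiguity, and uniform samples from the class allow one to average over it.

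\begin{figure}[b]
\centering
$\begin{array}{c@{\hspace{2cm}}c}
1\bi 2\bi 3\bi 4 & 1\to 2\bi 3\bi 4\\[2mm]
1\bi 2\bi 3\leftarrow 4 & 1\to 2\bi 3\leftarrow 4
\end{array}$
\caption{The Markov equivalence class of a bi-directed path.}
\label{fig:intro}
\end{figure}

For DAGs, counting and sampling were studied in a series of papers including \citet{he15} and \citet{gha19}, until \citet{wbl21,wbl23} solved both problems in polynomial time. The same authors showed that counting becomes intractable when background knowledge restricts attention to part of a class. Much less is known in the presence of hidden variables; compare \citet{jes25}. Equivalence of two MAGs can be tested in polynomial time \citep{ars09}. The problem of listing a class of MAGs, raised in \citet{wlbl23}, was solved with polynomial delay by \citet{wdz25}; see also \citet{wdz24}. Listing is the best general method for counting that we are aware of, but a class on $n$ vertices can have $2^{\Omega(n^2)}$ members. To our knowledge, it has remained open whether Markov equivalent MAGs can be counted or sampled in polynomial time, exactly or approximately.

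In this paper we answer these questions in the negative, under the usual assumptions of complexity theory. Our starting point is the boundary containment property, which \citet{dr08} introduced in order to remove arrowheads from bi-directed graphs (Section~\ref{sec:prelim}). We use it in the opposite direction, and design a bi-directed graph whose removable arrowheads follow a prescribed partial order. In this way the suborders of any partial order become a Markov equivalence class. We then show that suborders are hard to count, to count approximately, and to sample (Section~\ref{sec:bi}). A one-edge version of boundary containment gives the same conclusions for the class of a DAG, and shows that for dense graphs even an approximation within $2^{\gamma n^2}$ is NP-hard (Section~\ref{sec:dag}). No background knowledge is involved, and the approximation bounds are optimal up to the constant in the exponent.

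The source of this hardness is an edge type that has no counterpart for DAGs, namely an edge with one determined and one undetermined mark. Edges with two undetermined marks, which account for all the difficulty of counting DAGs, can be dealt with by a recursion over cliques and separators (Section~\ref{sec:easy}). The recursion takes polynomial time once the numbers of partial orders on sets of each size have been tabulated. We also give a product formula for graphs without triangles. The threshold is sharp, because our hard DAGs have no complete set of four vertices.

\section{Ancestral graphs and their equivalence classes}\label{sec:prelim}

In this section we fix terminology and state the earlier results on which our reductions rest.

\subsection{Maximal ancestral graphs}

We consider graphs on a finite set $V$ in which two distinct vertices are joined by at most one edge, of the form $v-w$, $v\to w$ or $v\bi w$. Each end of an edge carries a {\em mark}, which is an arrowhead or a tail. Forgetting the marks gives the {\em skeleton}. If $v\to w$, then $v$ is a {\em parent} of $w$ and $w$ is a {\em child} of $v$. If $v\bi w$, then $v$ is a {\em spouse} of $w$. If $v=w$ or $v\to\cdots\to w$, then $v$ is an {\em ancestor} of $w$ and $w$ is a {\em descendant} of $v$. The {\em boundary} $\bd(C)$ of $C\subseteq V$ consists of the vertices outside $C$ that have a neighbour in $C$. We put $\Bd(C)=C\cup\bd(C)$ and $\Bd(v)=\Bd(\{v\})$. A set of pairwise adjacent vertices is {\em complete}.

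A graph is {\em ancestral} if it has no directed cycle, no vertex is an ancestor of one of its spouses, and no arrowhead points at an endpoint of an undirected edge. A non-endpoint of a path is a {\em collider} if both of its edges on the path have an arrowhead at it. The collider is {\em unshielded} if its two neighbours on the path are not adjacent. A {\em collider path} is a path all of whose non-endpoints are colliders.

A path {\em $m$-connects} its endpoints $v,w$ given $C\subseteq V\setminus\{v,w\}$ if each of its colliders has a descendant in $C$ and none of its other vertices lies in $C$. If there is no such path, then $C$ {\em $m$-separates} $v$ and $w$. A MAG is an ancestral graph in which any two non-adjacent vertices are $m$-separated by some set. Bi-directed graphs, undirected graphs and DAGs are MAGs. Two ancestral graphs on $V$ are {\em Markov equivalent} if they have the same $m$-separations. Markov equivalent MAGs have the same skeleton and the same unshielded colliders \citep{rs02,ars09}.

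\begin{definition}
The {\em class} $[G]$ of a MAG $G$ is the set of all MAGs without undirected edges that are Markov equivalent to $G$.
\end{definition}

Undirected edges serve to model selection effects. None of the graphs constructed in Sections~\ref{sec:bi} and \ref{sec:dag} is Markov equivalent to a MAG with an undirected edge. Our hardness results therefore also hold when such MAGs are included in the count.

The {\em partial ancestral graph} (PAG) of a non-empty class shows the marks common to all members and has a circle in place of every other mark. Its edges are of the types $\to$, $\bi$, $\oarr$ and $\oo$. One can pass from a member to the PAG and back in polynomial time \citep{z08}, so either may serve as the input to an algorithm.

\subsection{Boundary containment}

The following is Theorem~5 of \citet{dr08}.

\begin{theorem}\label{thm:dr}
Let $G$ be a bi-directed graph and $M$ an ancestral graph with the same skeleton. Then $M$ is Markov equivalent to $G$ iff $\Bd(v)\subseteq\Bd(w)$ whenever $M$ has an edge between $v$ and $w$ with a tail at $v$.
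\end{theorem}

Such a graph $M$ is maximal because it has the skeleton and the $m$-separations of $G$. For graphs that are not bi-directed we use a related criterion for a single edge \citep[Lemma~1]{zs05}. Its condition (ii) is a containment of the parents and spouses of $v$ among those of $w$.

\begin{lemma}\label{lem:zs}
Let $G$ be a MAG without undirected edges that contains $v\to w$. Replacing this edge by $v\bi w$ yields a member of $[G]$ iff
\begin{enumerate}
\item there is no other directed path from $v$ to $w$;
\item each parent of $v$ is a parent of $w$, and each spouse of $v$ is a parent or a spouse of $w$;
\item there is no path $(x,q_1,\dots,q_k,v,w)$, $k\ge1$, such that $x$ is not adjacent to $w$ and each $q_i$ is a collider on the path and a parent of $w$.
\end{enumerate}
\end{lemma}

We call this replacement a {\em switch}. Under (i), the vertex $q_k$ in (iii) has to be a spouse of $v$. Hence, (iii) follows from (i) if no spouse of $v$ is a parent of $w$.

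\subsection{Computational problems}

We write $n$ for the number of vertices of a MAG, and take logarithms to base two. Being a MAG and being Markov equivalent to $G$ can be checked in polynomial time \citep{rs02,ars09}, so computing $|[G]|$ is in \#P. Hardness refers to polynomial-time Turing reductions. An approximation {\em within a factor} $r$ is a number between $|[G]|/r$ and $r|[G]|$. A {\em sampler with error} $\eta$ is a randomized polynomial-time algorithm whose output has total variation distance at most $\eta$ from the uniform distribution on $[G]$.

In the reductions, $H$ is a simple undirected graph with $h$ vertices, and $\alpha(H)$ is the largest size of an independent set of $H$. The first of our two sources of hardness is a special case of \citet[Thm.~3.2]{gcd20}.

\begin{theorem}\label{thm:gcd}
Let $\lambda_0,\lambda_1$ be positive integers, and let $\Theta=(\Theta_{st})_{s,t\in\{0,1\}}$ be a non-singular symmetric matrix of non-negative integers with $\Theta_{00},\Theta_{01}>0$. There is a constant $\Delta$ such that computing
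\[
Z(H)=\sum_{z\in\{0,1\}^{V(H)}}\;\prod_{u\in V(H)}\lambda_{z_u}\prod_{uv\in E(H)}\Theta_{z_uz_v}
\]
is {\rm\#P}-hard for simple graphs $H$ of maximum degree at most $\Delta$.
\end{theorem}

The second is a standard consequence of the PCP theorem \citep{almss98,ak00,cc06}.

\begin{theorem}\label{thm:gap}
There is a constant $\delta>0$ such that, given a $3$-regular graph $H$ and an integer $k$, it is {\rm NP}-hard to distinguish the {\em positive} instances, with $\alpha(H)\ge k$, from the {\em negative} instances, with $\alpha(H)\le k-\delta h$.
\end{theorem}

\section{Bi-directed graphs}\label{sec:bi}

In this section we show that classes of bi-directed graphs encode arbitrary partial orders, and deduce that such classes are hard to count and to sample.

\subsection{Equivalence classes and suborders}

We regard a partial order as an irreflexive transitive relation. A {\em suborder} of a partially ordered set $P$ is a transitive subset of its order relation. Let $\sub(P)$ be the number of suborders.

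\begin{proposition}\label{prop:orders}
Let $G$ be a bi-directed graph. Mapping a graph to its set of directed edges gives a bijection between $[G]$ and the partial orders $R$ on $V$ such that $\Bd(v)\subseteq\Bd(w)$ for all $(v,w)\in R$.
\end{proposition}

\begin{proof}
A member $M$ of $[G]$ is determined by its directed edges, which satisfy the containment by Theorem~\ref{thm:dr}. If $u\to v\to w$ in $M$, then $u\in\Bd(u)\subseteq\Bd(w)$. Thus $u$ and $w$ are adjacent, and $u\to w$ because $M$ is ancestral.

Conversely, every pair in an order $R$ of the stated kind is adjacent in $G$. Direct these edges according to $R$ and leave the others bi-directed. By transitivity every proper ancestor is a parent, so the graph is ancestral. By Theorem~\ref{thm:dr} it lies in $[G]$.
\end{proof}

The next construction places every vertex on a chordless four-cycle, which rules out all containments except the intended ones.

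\begin{definition}
For a partially ordered set $P$, the bi-directed graph $G(P)$ has four vertices $p,p',p'',p^*$ for each $p\in P$, and the edges
\begin{enumerate}
\item $p\bi q$ if $p\ne q$ and some $r\in P$ satisfies $r\le p$ and $r\le q$;
\item $p'\bi q$ and $p''\bi q$ if $p\le q$;
\item $p'\bi p^*$ and $p''\bi p^*$.
\end{enumerate}
\end{definition}

If each element of $P$ is comparable to at most $\Delta$ others, then all degrees in $G(P)$ are less than $(\Delta+2)^2$.

\begin{theorem}\label{thm:universal}
No MAG that is Markov equivalent to $G(P)$ has an undirected edge. Mapping a graph to its set of directed edges gives a bijection between $[G(P)]$ and the suborders of $P$.
\end{theorem}

\begin{proof}
We show that distinct vertices $v,w$ satisfy $\Bd(v)\subseteq\Bd(w)$ iff both lie in $P$ and $v<w$. The two claims then follow from Theorem~\ref{thm:dr} and Proposition~\ref{prop:orders}.

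For $p\in P$, the set $\Bd(p)$ consists of the elements that share a lower bound with $p$ and the vertices $r',r''$ with $r\le p$. Hence, $p<q$ implies $\Bd(p)\subseteq\Bd(q)$.

Now let $\Bd(v)\subseteq\Bd(w)$, so that $v$ and $w$ are adjacent. If $v\in\{p',p''\}$, then $\Bd(w)$ contains $p$ and $p^*$. This forces $w\in\{p',p''\}$, which is impossible because $p'$ and $p''$ are not adjacent. If $v\in\{p,p^*\}$, then $\Bd(w)$ contains $p'$ and $p''$. Thus $w=p^*$, or $w\in P$ and $w\ge p$. Since $p^*$ has no neighbour in $P$, we must have $v=p<w$.
\end{proof}

\subsection{Orders with three levels}

Suppose that $P$ is the disjoint union of levels $A,B,C$, and that each pair in its order relation lies in $A\times B$, $B\times C$ or $A\times C$. We call the pairs of the last kind {\em long}. Let $\Gamma(P)$ be the undirected graph that joins comparable elements. Its triangles are the chains $a<b<c$.

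For an undirected graph $\Gamma$, let $\tf(\Gamma)$ be the number of sets of edges that contain no triangle. Let $\tau(\Gamma)$ be the least size of a set of edges that meets every triangle.

\begin{lemma}\label{lem:flip}
If $P$ has three levels, then $\sub(P)=\tf(\Gamma(P))$.
\end{lemma}

\begin{proof}
A subset $R$ of the order relation fails to be transitive iff for some chain $a<b<c$ it contains $(a,b)$ and $(b,c)$ but not $(a,c)$. Replace the long pairs in $R$ by the long pairs not in $R$. This is an involution, and the new set contains a triangle iff $R$ is not transitive.
\end{proof}

\begin{definition}
Fix an order of the two endpoints of each edge of $H$. The partially ordered set $P(H)$ has two elements $a_u<c_u$ for each vertex $u$, and two elements $b_e,d_e$ for each edge $e=uv$. Its order is generated by the relations $a_u<c_u$ and
\[
a_u,a_v<b_e<c_u,c_v,\qquad a_u<d_e<c_v .
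\]
\end{definition}

The order $P(H)$ has three levels, with the $b_e$ and $d_e$ in the middle. Apart from the $h$ pairs $(a_u,c_u)$, it has eight pairs that {\em belong} to each edge $e=uv$. These are the six pairs involving $b_e$ or $d_e$ and the long pairs $(a_u,c_v)$ and $(a_v,c_u)$.

\begin{lemma}\label{lem:gadget}
For every graph $H$,
\begin{enumerate}
\item $\sub(P(H))=Z(H)$ with $\lambda_0=\lambda_1=1$ and $\Theta=\left(\begin{smallmatrix}113&142\\142&175\end{smallmatrix}\right)$;
\item $\tau(\Gamma(P(H)))=2|E(H)|+h-\alpha(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z_u$ indicate whether a suborder contains $(a_u,c_u)$. Given $z$, the pairs that belong to different edges are chosen independently. For $e=uv$, put $s=z_u$ and $t=z_v$, and let $x$ and $y$ indicate the pairs $(a_u,c_v)$ and $(a_v,c_u)$. The pairs involving $d_e$ can be chosen in $3+x$ ways. Distinguishing the four possible sets of elements below $b_e$, we find that the pairs involving $b_e$ can be chosen in
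\begin{multline*}
4+(1+s)(1+x)+(1+y)(1+t)+(1+sy)(1+xt)\\
=7+s+t+(1+s+t)(x+y)+stxy
\end{multline*}
ways. Multiplying by $3+x$ and summing over $x,y\in\{0,1\}$ gives $113+29(s+t)+4st=\Theta_{st}$.

(ii) Let $J$ be a set of edges that meets all triangles, and let $W$ be the set of $u$ with $a_uc_u\in J$. For $e=uv$, the triangles $a_ud_ec_v$ and $a_vb_ec_u$ are edge-disjoint and consist of pairs that belong to $e$. Thus $J$ contains at least two such pairs. If $u,v\notin W$, then it contains at least three, because the triangles $a_ud_ec_v$, $a_ub_ec_u$ and $a_vb_ec_v$ are edge-disjoint. Adding to $W$ one endpoint of each edge of the latter kind gives a vertex cover of $H$. A vertex cover has at least $h-\alpha(H)$ elements, so $|J|\ge2|E(H)|+h-\alpha(H)$.

Conversely, let $W$ be a minimum vertex cover, and take the pairs $a_uc_u$ for $u\in W$. For each edge $e=uv$ take $a_uc_v$, together with $a_vb_e$ if $u\in W$ and with $b_ec_u$ otherwise. These pairs meet all five triangles through $b_e$ and $d_e$.
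\end{proof}

To make $\tau$ visible in an approximate count, we enlarge the order. Let $P[N]$ be the set $P\times\{1,\dots,N\}$, with $(p,i)<(q,j)$ iff $p<q$. Similarly, let $\Gamma[N]$ be the graph in which $(v,i)$ and $(w,j)$ are adjacent iff $v$ and $w$ are adjacent in $\Gamma$. Then $\Gamma(P[N])=\Gamma(P)[N]$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:entropy}
There is a sequence $\varepsilon_N\to0$ with the following property. If $\Gamma$ has $m$ edges, each in at most three triangles, then for all $N\ge2$,
\[
m-\tau(\Gamma)\;\le\;N^{-2}\log\tf(\Gamma[N])\;\le\;m-\tau(\Gamma)+\varepsilon_Nm .
\]
\end{lemma}

\subsection{Hardness results}

We can now prove the first main result. The passage from sampling to counting in part (iii) uses the telescoping product of \citet{jvv86}.

\begin{theorem}\label{thm:bi}
There are constants $\Delta$ and $\gamma>0$ such that for bi-directed graphs $G$ of maximum degree at most $\Delta$,
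\begin{enumerate}
\item computing $|[G]|$ is {\rm\#P}-complete;
\item approximating $|[G]|$ within a factor $2^{\gamma n}$ is {\rm NP}-hard;
\item there is no sampler with error $1/4$ unless ${\rm NP}={\rm RP}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The matrix in Lemma~\ref{lem:gadget}(i) has determinant $-389$. If $H$ has bounded degree, then so does $G(P(H))$. The claim follows from Theorems~\ref{thm:gcd} and \ref{thm:universal}.

(ii) Let $(H,k)$ be as in Theorem~\ref{thm:gap}. The graph $\Gamma(P(H))$ has $5h$ vertices and $13h$ edges, each in at most three triangles. By Lemma~\ref{lem:gadget}(ii), it has $\tau=4h-\alpha(H)$. Fix a constant $N$ with $13\varepsilon_N\le\delta/2$, and put $P=P(H)[N]$. By Lemmas~\ref{lem:flip} and \ref{lem:entropy},
\begin{equation}\label{eq:gap}
\begin{aligned}
\log\sub(P)&\ge N^2(9h+k)&&\text{for a positive instance},\\
\log\sub(P)&\le N^2(9h+k)-\delta hN^2/2&&\text{for a negative instance}.
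\end{aligned}
\end{equation}
The graph $G(P)$ has bounded degree and $n=20hN$ vertices. Hence, an approximation of $|[G(P)]|=\sub(P)$ within $2^{\gamma n}$ separates the two cases if $\gamma<\delta N/80$.

(iii) The order $P$ from (ii) has $q=4hN^2$ long pairs and $r=9hN^2$ other pairs. Fix a constant $L$ with $2(3/4)^L\le\delta/40$. For each long pair $(a,c)$, insert $L$ new elements that lie between $a$ and $c$ and are comparable to nothing else. Inserting them one at a time gives orders $P=P_0,P_1,\dots,P_{Lq}$, all with comparability graphs of bounded degree. Let $\pi_j$ be the probability that a uniform suborder of $P_j$ contains the long pair used in the next insertion. Then $\sub(P_{j+1})=(3+\pi_j)\sub(P_j)$.

Exactly $2^r4^{Lq}$ suborders of $P_{Lq}$ contain all long pairs, and there are at most $2^r(4^L+3^L)^q$ suborders in total. Therefore,
\begin{equation}\label{eq:telescope}
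\log\sub(P)=r+2Lq-\sum_{j<Lq}\log(3+\pi_j)+\theta,
\end{equation}
where $0\le\theta\le2q(3/4)^L\le\delta hN^2/10$.

Let $P'$ be the disjoint union of $q^3$ copies of each $P_j$, and apply the sampler once to $G(P')$. A uniform suborder of $P'$ consists of independent uniform suborders of the copies. By Hoeffding's inequality, its relative frequencies estimate all $\pi_j$ to within $1/q$, except with probability at most $2Lqe^{-2q}$. For the output of the sampler this probability is larger by at most $1/4$. If $h$ is large, then with probability at least $2/3$ we obtain $\log\sub(P)$ from \eqref{eq:telescope} with an error of at most $\delta hN^2/10+L<\delta hN^2/4$. By \eqref{eq:gap}, ${\rm NP}\subseteq{\rm BPP}$, which implies ${\rm NP}={\rm RP}$ \citep{ko82}.
\end{proof}

\section{Directed acyclic graphs and dense graphs}\label{sec:dag}

Every member of a class $[G(P)]$ has bi-directed edges. In this section we first show that the hardness persists when the independences can be explained without hidden variables. We then remove the degree bound and obtain the largest possible order of inapproximability.

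\subsection{The class of a directed acyclic graph}

\begin{definition}
Let $H$ have no isolated vertices, and let $L=(L_u)$ assign an integer $L_u\ge2$ to each vertex. The DAG $G(H,L)$ has vertices $a_u,c_u,x_{u1},\dots,x_{uL_u}$ for each vertex $u$ of $H$, and a vertex $b_e$ for each edge $e$. Its edges are
\begin{enumerate}
\item $x_{ui}\to a_u$, $x_{ui}\to c_u$ and $a_u\to c_u$;
\item $a_u\to b_e$, $b_e\to c_u$ and $a_u\to c_v$ whenever $e=uv$, with the endpoints taken in either order.
\end{enumerate}
\end{definition}

The $a$-vertices, the $c$-vertices and the remaining vertices form three independent sets. Hence, no four vertices of $G(H,L)$ form a complete set. For a member $M$ of its class, let $I(M)$ be the set of $u$ such that $a_u\bi c_u$ in $M$. For $I\subseteq V(H)$, let $e(I)$ be the number of edges of $H$ with no endpoint in $I$.

\begin{lemma}\label{lem:dag}
Every MAG that is Markov equivalent to $G(H,L)$ has all the arrowheads of $G(H,L)$. The set $I(M)$ is independent in $H$, and the number of members $M$ for which it equals a given independent set $I$ is
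\begin{equation}\label{eq:weight}
3^{e(I)}\prod_{u\in I}4^{L_u}\prod_{u\notin I}3^{L_u}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be a MAG that is Markov equivalent to $G(H,L)$. For $e=uv$ and $i\ne j$, it has the unshielded colliders on the paths
\[
(x_{ui},a_u,x_{uj}),\quad(a_u,b_e,a_v),\quad(a_u,c_u,a_v),\quad(x_{ui},c_u,b_e).
\]
These account for all arrowheads of $G(H,L)$. The paths $(x_{ui},a_u,b_e)$ and $(x_{ui},a_u,c_v)$ have non-adjacent endpoints and no collider, so $M$ contains $a_u\to b_e$ and $a_u\to c_v$. Thus $M$ arises by switching some of the edges $x_{ui}\to a_u$, $x_{ui}\to c_u$, $a_u\to c_u$ and $b_e\to c_u$. The following restrictions apply:
\begin{enumerate}
\item[(a)] for $e=uv$, the edges $b_e\bi c_u$ and $b_e\bi c_v$ do not both occur;
\item[(b)] if $a_u\bi c_u$, then $b_e\bi c_u$ for all edges $e$ at $u$;
\item[(c)] if $x_{ui}\bi c_u$, then $x_{ui}\bi a_u$ or $a_u\bi c_u$.
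\end{enumerate}
Indeed, a violation of (a) is a new unshielded collider, and (b) and (c) hold because $M$ is ancestral.

Conversely, consider a set of switches that obeys (a)--(c). We carry it out in four stages, each justified by Lemma~\ref{lem:zs}. Note that the $c$-vertices never have children.

First switch the edges $b_e\to c_u$. The children of $b_e$ are $c$-vertices, its parents are parents of $c_u$, and by (a) it has no spouse before the switch.

Second, switch the edges $a_u\to c_u$. By (b), no other directed path leads from $a_u$ to $c_u$. The parents of $a_u$ are parents of $c_u$, and $a_u$ has no spouse.

Third, switch the edges $x_{ui}\to a_u$. The other child of $x_{ui}$ is $c_u$, and $x_{ui}$ has neither parents nor spouses.

Finally, switch the edges $x_{ui}\to c_u$. Condition (i) of Lemma~\ref{lem:zs} holds by (b) and (c). Condition (ii) holds because $x_{ui}$ has no parent and its only possible spouse is $a_u$. A path as in (iii) would have to end in $(x_{uj},a_u,x_{ui},c_u)$. The vertex $x_{uj}$ cannot be the first one on this path, since it is adjacent to $c_u$. Nor can it have a predecessor, since its only neighbours are $a_u$ and $c_u$. Hence, (iii) holds.

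The class is thus described by (a)--(c). By (a) and (b), the set $I(M)$ is independent. Given $I(M)=I$, the edges between $b_e$ and the $c$-vertices can be chosen in one way if $e$ meets $I$, and in three ways otherwise. The edges at $x_{ui}$ can be chosen in four ways if $u\in I$, and in three ways otherwise.
\end{proof}

In particular, $G(H,L)$ is the only DAG in its class.

\begin{theorem}\label{thm:dag}
There are constants $\Delta$ and $\gamma>0$ such that for DAGs $G$ of maximum degree at most $\Delta$ without a complete set of four vertices,
\begin{enumerate}
\item computing $|[G]|$ is {\rm\#P}-complete;
\item approximating $|[G]|$ within a factor $2^{\gamma n}$ is {\rm NP}-hard;
\item for each $t>0$, there is no sampler with error $1-n^{-t}$ unless ${\rm NP}={\rm RP}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If all $L_u=2$, then \eqref{eq:weight} gives $|[G(H,L)]|=Z(H)$ with $\lambda_0=9$, $\lambda_1=16$ and $\Theta=\left(\begin{smallmatrix}3&1\\1&0\end{smallmatrix}\right)$. An isolated vertex only multiplies $Z(H)$ by $25$, so Theorem~\ref{thm:gcd} applies.

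(ii) Let $(H,k)$ be as in Theorem~\ref{thm:gap}. Let all $L_u$ equal a constant $\ell$ with $(4/3)^{\ell\delta}\ge2^5$. Then $G(H,L)$ has maximum degree $\ell+7$ and $n=(\ell+7/2)h$ vertices. Put $B=3^{\ell h}(4/3)^{\ell k}$. For a positive instance the class has at least $B$ members. For every instance, the number of members with $|I(M)|\le k-\delta h$ is at most
\[
2^h\,3^{3h/2}\,2^{-5h}B\le2^{-h}B .
\]
For a negative instance these are all the members. This proves (ii) for $\gamma<1/(2\ell+7)$.

(iii) For a positive instance, the same bounds show that a sampler yields an independent set of size greater than $k-\delta h$ with probability at least $n^{-t}-2^{-h}$. A negative instance has no such set. Polynomially many repetitions thus decide the instance with one-sided error.
\end{proof}

One may want to know only what proportion of a class supports a given causal statement. The guess $1/2$ has an error of at most $1/2$, and it is hard to do better.

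\begin{corollary}\label{cor:edge}
Let $0<\varepsilon<1/2$. Given a DAG $G$ and one of its edges, it is {\rm NP}-hard to compute the proportion of members of $[G]$ that contain this edge to within an additive error of $1/2-\varepsilon$.
\end{corollary}

\begin{proof}
We decide whether $\alpha(H)\ge k$, where $k\ge1$. Form $H'$ by joining a new vertex $o$ to all vertices of $H$. Put $L_o=(2k-1)\ell$, and $L_u=2\ell$ for $u\ne o$. The only independent set containing $o$ is $\{o\}$. Let $\eta=2^h3^{|E(H')|}(3/4)^\ell$. By \eqref{eq:weight}, the proportion of members of $[G(H',L)]$ that contain $a_o\to c_o$ is at least $1-\eta$ if $\alpha(H)\ge k$, and at most $\eta$ otherwise. Some $\ell=O(h^2)$ makes $\eta<\varepsilon$.
\end{proof}

\subsection{Graphs of unbounded degree}

A non-empty class whose skeleton has $m$ edges has between $1$ and $3^m$ members. Approximation within $3^{m/2}$ is therefore trivial. This shows that Theorems~\ref{thm:bi}(ii) and \ref{thm:dag}(ii) are optimal up to the value of $\gamma$, and the same is true of the next result.

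\begin{theorem}\label{thm:dense}
There is a constant $\gamma>0$ such that approximating $|[G]|$ within a factor $2^{\gamma n^2}$ is {\rm NP}-hard for MAGs $G$.
\end{theorem}

\begin{proof}
Let $(H,k)$ be as in Theorem~\ref{thm:gap}, fix an integer $N\ge2/\delta$, and put $W=V(H)\times\{1,\dots,N\}$. Join distinct vertices $(u,i),(v,j)\in W$ by a bi-directed edge unless $uv$ is an edge of $H$. Give each $w\in W$ a new parent $w^\circ$, and add $hN$ further vertices $s$ with $s\to w$ for all $w\in W$. The resulting graph $G$ has $n=3hN$ vertices and is ancestral. It is maximal because two non-adjacent vertices are $m$-separated by the set of all other vertices outside $W$.

Every edge at $w\in W$ other than $w^\circ\to w$ forms an unshielded collider with that edge. Hence, in every Markov equivalent MAG all marks at $W$ are arrowheads. The spouses of a vertex outside $W$ must form a complete set, for otherwise there is a new unshielded collider. Conversely, we may choose a complete set of children for each vertex outside $W$, and switch the corresponding edges one at a time. Lemma~\ref{lem:zs} applies to each switch of an edge $v\to w$: there is no directed path with two edges, $v$ has no parents, and all spouses of $v$ are spouses of $w$. Thus
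\[
|[G]|=(2q)^{hN},
\]
where $q$ is the number of complete subsets of $W$, including the empty set.

A subset of $W$ is complete iff its projection to $V(H)$ is independent. It follows that $N\alpha(H)\le\log q\le N\alpha(H)+h$. The resulting bounds on $\log|[G]|$ for positive and for negative instances differ by $hN(\delta hN-h)\ge\delta n^2/18$. Any $\gamma<\delta/36$ has the required property.
\end{proof}

\section{Classes that can be counted}\label{sec:easy}

In all the hard classes constructed above, every circle of the PAG lies on an edge $\oarr$, and the skeleton contains triangles. In this section we show that both features are essential.

\subsection{Undirected graphs}

Let $\rho_j$ be the number of partial orders on $j$ labelled elements, so that $\rho_1,\dots,\rho_4$ are $1,3,19,219$; see \citet{bm02} for further values. By Proposition~\ref{prop:orders}, the class of a complete graph on $j$ vertices has $\rho_j$ members. We show that these numbers suffice to count the class of any chordal graph $U$, that is, of any undirected graph without chordless cycles of length four or more. The idea of recursing over maximal cliques and minimal separators is due to \citet{wbl21}, who use it for DAGs.

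Our first lemma is a special case of the equivalence criterion of \citet{zzl05}. We include the short proof.

\begin{lemma}\label{lem:undirected}
Let $U$ be an undirected graph, and $M$ a graph with skeleton $U$ and no undirected edges. Then $M\in[U]$ iff $M$ is ancestral and each of its collider paths has adjacent endpoints.
\end{lemma}

\begin{proof}
A collider path $m$-connects its endpoints given all other vertices, and in $U$ this happens only for adjacent vertices. The condition is thus necessary. Now suppose that it holds. A shortest path between $v$ and $w$ that avoids a set $C$ is chordless. It therefore has no colliders in $M$ and is $m$-connecting given $C$. Conversely, deleting the colliders from a path that is $m$-connecting given $C$ in $M$ leaves a path of $U$ that avoids $C$.
\end{proof}

A {\em district} of $M$ is a connected component of the graph formed by all vertices and the bi-directed edges. For a district $D$, let $\pa(D)$ be the set of vertices outside $D$ with a child in $D$.

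\begin{lemma}\label{lem:districts}
Let $M\in[U]$.
\begin{enumerate}
\item For each district $D$, the set $D\cup\pa(D)$ is complete, and each vertex in $\pa(D)$ is a parent of all of $D$. The districts can be ordered so that all edges between them point forward.
\item Let $C$ be a non-empty connected set such that all edges between $\bd(C)$ and $C$ are directed toward $C$. Then $C$ contains exactly one district $D$ with $\pa(D)\cap C=\emptyset$, and this district satisfies $\pa(D)=\bd(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any two vertices of $D\cup\pa(D)$ are joined by a collider path, and so are adjacent. A vertex $p\in\pa(D)$ is thus joined to all of $D$ by directed edges. If one of these pointed at $p$, then there would be spouses $d,d'\in D$ with $d'\to p\to d$, which is impossible. It follows that a directed cycle among districts would give a directed cycle in $M$.

(ii) The set $C$ is a union of districts. Let $D$ be the first of these in an order as in (i), so that $\pa(D)\subseteq\bd(C)$. For $w\in\Bd(C)\setminus D$, take a shortest path from $D$ to $w$ whose vertices other than $w$ lie in $C$. It is chordless and hence has no colliders. If its second vertex lies in $C$, then its first edge is directed away from $D$. The whole path is then directed, and $w\in C$. Consequently, each $w\in\bd(C)$ is adjacent to $D$ and lies in $\pa(D)$. Moreover, each $w\in C\setminus D$ is reached from $D$ by a directed path in $C$. Thus every other district in $C$ has a parent in $C$.
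\end{proof}

We refer to the district in (ii) as the {\em first district} of $C$. A set $Q$ is {\em initial} in a graph if all edges between $Q$ and the other vertices are directed away from $Q$.

\begin{definition}
Let $C$ be a non-empty connected set in $U$ with complete boundary. Then $\cF(C)$ consists of those members of the class of the subgraph induced by $\Bd(C)$ in which $\bd(C)$ is initial and all edges within $\bd(C)$ are bi-directed. We put $f(C)=|\cF(C)|$.
\end{definition}

The size of $[U]$ is the product of $f(C)$ over the connected components $C$ of $U$. For a complete set $Q$, a connected component $C'$ of $V\setminus Q$ is {\em full} if $\bd(C')=Q$. Let $\kappa(Q)$ be the number of full components.

\begin{theorem}\label{thm:recursion}
If $C$ is non-empty and connected, and $S=\bd(C)$ is complete, then
\begin{equation}\label{eq:recursion}
f(C)=\sum_Q\bigl(1-\kappa(Q)\bigr)\,\rho_{|Q\setminus S|}\prod_{C'}f(C').
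\end{equation}
The sum is over the complete sets $Q$ with $S\subsetneq Q\subseteq\Bd(C)$, and the product is over the connected components $C'$ of $C\setminus Q$.
\end{theorem}

\begin{proof}
We first count the members of $\cF(C)$ in which a given set $Q$ is initial. Consider a graph with the required skeleton and no undirected edges, in which $S$ and $Q$ are initial and the edges within $S$ are bi-directed. It is determined by its restrictions to $Q\setminus S$ and to the sets $C'$, whose boundaries lie in $Q$ and are thus complete. A directed cycle, or a directed path between spouses, must lie within $Q\setminus S$ or within one set $C'$. A collider path with a non-endpoint in $Q$ lies entirely in $Q$, and so has adjacent endpoints. Any other collider path has all its non-endpoints in one set $C'$. By Lemma~\ref{lem:undirected}, the graph lies in $\cF(C)$ iff its restriction to $Q\setminus S$ is ancestral and its restriction to each $C'$ is that of a member of $\cF(C')$. The number of such graphs is $\rho_{|Q\setminus S|}\prod f(C')$.

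Now fix $M\in\cF(C)$, and let $\cT$ be the family of sets $Q$ in the sum that are initial in $M$. It remains to show that
\begin{equation}\label{eq:euler}
\sum_{Q\in\cT}\bigl(1-\kappa(Q)\bigr)=1 .
\end{equation}
For $Q\in\cT$, the set $Q\setminus S$ is a union of pairwise adjacent districts. The last of these, $D$, satisfies $\pa(D)=Q\setminus D\in\cT\cup\{S\}$. Conversely, if $D\subseteq C$ is a district with $\pa(D)\in\cT\cup\{S\}$, then $D\cup\pa(D)$ is complete and initial, with last district $D$. Hence, $|\cT|$ is the number of such districts.

Let $Q\in\cT\cup\{S\}$. By Lemma~\ref{lem:districts}(ii), the districts $D\subseteq C$ with $\pa(D)=Q$ are the first districts of those components of $C\setminus Q$ that have boundary $Q$. For $Q=S$ there is one such component. For $Q\in\cT$ there are $\kappa(Q)$, because $Q$ contains $S$ and meets $C$, so that all its full components lie in $C$. Thus $|\cT|=1+\sum_{Q\in\cT}\kappa(Q)$, which is \eqref{eq:euler}.
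\end{proof}

\begin{corollary}\label{cor:chordal}
Let $U$ be a chordal graph whose complete sets have at most $\omega$ vertices.
\begin{enumerate}
\item Given $\rho_1,\dots,\rho_\omega$, one can compute $|[U]|$ in polynomial time.
\item Given also a source of uniform random partial orders on $j$ elements for each $j\le\omega$, one can sample uniformly from $[U]$ in expected polynomial time.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $\kappa(Q)=0$, then $Q$ is a maximal clique. If $\kappa(Q)\ge2$, then $Q$ is a minimal separator. A chordal graph has at most $n$ sets of each kind, and they can be listed in polynomial time \citep{bp93}. Only these sets contribute to \eqref{eq:recursion}. Each set $C'$ arising in the recursion is a component of $V\setminus Q$ for one of them. We therefore need only $O(n^2)$ values of $f$. These have $O(n^2)$ bits each and can be computed in order of increasing $|C'|$.

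(ii) We adapt the forbidden prefixes of \citet{wbl21}. Among the full components of each complete set $Q$, call the one containing the smallest vertex {\em preferred}. Given $M\in\cF(C)$, start with the union of $S$ and the first district of $C$. Repeatedly add the first district of the preferred component of the current set. The process ends in a maximal clique $K(M)$.

For a maximal clique $K$ with $S\subsetneq K\subseteq\Bd(C)$, call $Q$ {\em forbidden} if $S\subsetneq Q\subsetneq K$ and $K\setminus Q$ does not lie in the preferred component of $Q$. The initial subsets of an initial clique form a chain that grows by one district at a time. Hence, $K(M)=K$ iff $K$ is initial and no forbidden set is initial. A forbidden set has $\kappa(Q)\ge2$, so there are at most $n$ of them.

For $X$ forbidden or equal to $K$, let $\phi(X)$ be the number of partial orders on $X\setminus S$ in which $Q\setminus S$ is initial for no forbidden $Q\subsetneq X$. Classifying the remaining orders by the smallest such $Q$ gives
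\[
\phi(X)=\rho_{|X\setminus S|}-\sum_{Q\subsetneq X\text{ forbidden}}\phi(Q)\,\rho_{|X\setminus Q|}.
\]
Choose $K$ with probability $\phi(K)\prod f(C')/f(C)$, where $C'$ runs over the components of $C\setminus K$. Draw orders on $K\setminus S$ until one counted by $\phi(K)$ appears, and recurse on each $C'$. The result is uniform on $\cF(C)$, and there are at most $n$ recursive calls.

An order on $j$ elements without a non-empty proper initial set is always accepted. The empty order is of this kind, and the proportion of orders not of this kind is at most $\sum_{0<i<j}\binom ji\rho_i\rho_{j-i}/\rho_j$. This tends to zero because $\log\rho_j=j^2/4+3j/2+O(\log j)$ \citep{kr75}. The acceptance probability is thus bounded below by a positive constant.
\end{proof}

\subsection{Partial ancestral graphs}

Let $U$ be the undirected graph on $V$ formed by the edges $\oo$ of a PAG. We use two facts from \citet[Lemmas~A.1 and 4.1, Thm.~2]{z08}.
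\begin{enumerate}
\item[(a)] If the PAG has an edge between $u$ and $v$ with an arrowhead at $v$, and $v\oo w$, then it has an edge between $u$ and $w$ with an arrowhead at $w$. If the former edge is $u\to v$, then the latter is not bi-directed.
\item[(b)] The graph $U$ is chordal. Replacing each edge $\oarr$ by $\to$, and orienting $U$ as any DAG without unshielded colliders, gives a member of the class.
\end{enumerate}

\begin{theorem}\label{thm:pag}
If the PAG of $[G]$ has no edge $\oarr$, then restriction to the edges of $U$ is a bijection from $[G]$ to $[U]$. Hence, Corollary~\ref{cor:chordal} applies to $[G]$.
\end{theorem}

\begin{proof}
The edges not in $U$ are the same in all members, so the map is injective. Call these edges fixed. Suppose that $v\oo w$. By (a), a fixed edge $u\to v$ entails a fixed edge $u\to w$. A fixed edge $u\bi v$ entails a fixed edge $u\bi w$, because $u\to w$ would entail $u\to v$. Thus, if a fixed edge from $u$ has an arrowhead in a connected component $C$ of $U$, then $u\notin C$, and $u$ is a parent of all of $C$ or a spouse of all of $C$. It follows that in any member, an ancestor $z\notin C$ of one vertex of $C$ is an ancestor of all of $C$. No edge between $C$ and such a vertex $z$ has an arrowhead at $z$.

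We show that the restriction of $M\in[G]$ lies in $[U]$. Otherwise, by Lemma~\ref{lem:undirected}, a collider path of $M$ within a component $C$ joins non-adjacent vertices $v,w$. Let $M_0$ be a member as in (b), and let $Z$ consist of the ancestors of $C$ in $M_0$ other than $v$ and $w$. The collider path is $m$-connecting given $Z$ in $M$. Hence, some path $m$-connects $v$ and $w$ given $Z$ in $M_0$. Each vertex on this path is an ancestor of $Z\cup\{v,w\}$, so its non-endpoints lie in $Z$ and are colliders. Following the path from $v$, we see from the first paragraph that it never leaves $C$. This is impossible, because on $C$ the graph $M_0$ is a DAG without unshielded colliders.

Conversely, let $M\in[U]$. Each district $D$ of $M$ is complete, and its directed edges form a partial order $R_D$. Extend each $R_D$ to a total order, and direct the edges in $D$ accordingly. By Lemma~\ref{lem:districts}(i), this gives a DAG without unshielded colliders. By (b), adding the fixed edges gives a member of $[G]$.

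We now return to $M$ by switches. If the current order on $D$ is larger than $R_D$, then one of its covering pairs $(v,w)$ is not in $R_D$, and deleting this pair leaves a partial order. We check Lemma~\ref{lem:zs} for $v\to w$. At every stage, a vertex outside $D$ with an edge that has an arrowhead in $D$ is a parent of all of $D$ or a spouse of all of $D$. A directed path from $v$ to $w$ therefore stays in $D$, and (i) holds because $(v,w)$ is a covering pair. Condition (ii) holds for vertices outside $D$ by the same observation, and for vertices in $D$ by transitivity. On a path as in (iii), the first vertex $x$ is not in $D$. Let $y$ be the last vertex not in $D$. The edge from $y$ to its successor has an arrowhead in $D$, so $y$ is adjacent to $w$ and $y\ne x$. Then $y$ is a collider, hence a spouse of its successor, and hence a spouse of $w$. But $y$ should be a parent of $w$, a contradiction.
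\end{proof}

The PAG of a complete graph has only edges $\oo$. Counting the classes in Theorem~\ref{thm:pag} is therefore polynomial-time equivalent to computing $\rho_n$, with $n$ given in unary. It takes polynomial time if the cliques of $U$ have bounded size. In general it has circuits of polynomial size, and so is not NP-hard unless the polynomial hierarchy collapses \citep{kl80}.

\subsection{Graphs without triangles}

Let $G$ be a MAG without undirected edges. Let $Z$ be the set of descendants of vertices that carry at least two arrowheads, and let $T$ be a connected component of $V\setminus Z$. Call an edge between $T$ and $z\in Z$ {\em free} if no other edge between $T$ and $Z$ has its endpoint in $Z$ among the ancestors of $z$. Let $r(T)$ be the number of free edges at $T$.

\begin{proposition}\label{prop:trianglefree}
If the skeleton of $G$ has no triangles, then
\[
|[G]|=\prod_T\bigl(2|T|-1+r(T)\bigr).
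\]
\end{proposition}

\begin{proof}
All colliders are unshielded. A member of $[G]$ thus has the marks of $G$ at each vertex where $G$ has at least two arrowheads, and has at most one arrowhead at any other vertex. By induction along directed paths, it has the marks of $G$ at all of $Z$. Conversely, consider an ancestral graph with the skeleton of $G$ and no undirected edges that has the marks of $G$ at $Z$ and at most one arrowhead at each other vertex. It has the same colliders as $G$, and these have the same descendants. It therefore has the same $m$-connecting paths.

In such a graph all edges between $T$ and $Z$ have an arrowhead in $Z$. The component $T$ is a tree, since a cycle in $T$ would have to be directed. Its edges need at least $|T|-1$ arrowheads, and its vertices carry at most $|T|$. This leaves three possibilities. All edges at $T$ may be directed away from one vertex, in $|T|$ ways. One edge within $T$ may be bi-directed and all others directed away from it, in $|T|-1$ ways. Finally, one edge $v\bi z$ between $T$ and $Z$ may be bi-directed and all others directed away from $v$. No directed path leaves $Z$, so the first two possibilities are always ancestral. The third is ancestral iff the edge is free. The choices for different components are independent.
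\end{proof}

\subsection{Example: A chordal graph on six vertices}

Let $U$ have the maximal cliques $\{1,2,3\}$, $\{2,3,4,5\}$ and $\{2,3,5,6\}$. \citet{wbl21} show that $U$ is Markov equivalent to $54$ DAGs. The minimal separators are $\{2,3\}$ and $\{2,3,5\}$, each with $\kappa=2$. Apart from singletons, which have $f=1$, the only subproblem in \eqref{eq:recursion} is
\[
f(\{4,5,6\})=2\rho_2-\rho_1=5 .
\]
It occurs for $Q=\{1,2,3\}$ and for $Q=\{2,3\}$. Hence,
\[
|[U]|=5\rho_3+2\rho_4-5\rho_2-\rho_3=499 .
\]
Repeating the calculation with $j!$ in place of $\rho_j$ recovers the number $54$.

\section{Conclusion}

Boundary containment turns the suborders of any partial order into a Markov equivalence class. From this we deduced that Markov equivalent MAGs are hard to count and to sample, already for bi-directed graphs of bounded degree. The same holds for the class of a DAG, where it is also hard to obtain any non-trivial estimate of the proportion of members with a given edge. In particular, unless ${\rm NP}={\rm RP}$, no Markov chain with efficiently computable steps converges to the uniform distribution in polynomial time on every class.

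Our positive results cover graphs without triangles and PAGs without edges $\oarr$, in both cases in the absence of selection effects. In the second case the only remaining obstacle is the sequence $\rho_n$, whose complexity we have not determined. Nor have we determined the smallest degree bound for which counting is hard. For applications it would be useful to know whether counting is fixed-parameter tractable in the number of edges $\oarr$ when the cliques have bounded size.

\appendix
\section{Triangle-free subgraphs of enlarged graphs}

In this appendix we prove Lemma~\ref{lem:entropy}. Estimates of this type for subgraphs of a complete graph are classical; see \citet{efr86}. We need an error term that is uniform in $\Gamma$, and obtain it by conditioning on a small part of a random subgraph. This way of reducing correlations goes back to \citet{mon08} and \citet{rt12}. We write $\Ent$ for Shannon entropy in bits.

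\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Put $\tau=\tau(\Gamma)$. The graph $\Gamma$ has a triangle-free set of $m-\tau$ edges. Every set of copies of these edges in $\Gamma[N]$ is triangle-free, which gives the lower bound.

For the upper bound, let $X$ be a uniform random triangle-free set of edges of $\Gamma[N]$. Its distribution is invariant under permutations of the copies $(v,1),\dots,(v,N)$ of any one vertex $v$. Let $Y_k$ be the restriction of $X$ to the edges that have an endpoint $(v,i)$ with $i\le k$. For an edge $e=vw$ of $\Gamma$, let $X_e$ indicate whether $X$ contains the edge between $(v,N)$ and $(w,N)$, and put
\[
\eta_k(e)=\Ent(X_e\mid Y_k).
\]
These numbers lie in $[0,1]$ and do not increase with $k$. Let $K=\lfloor\sqrt N\rfloor<N$. There is a $k$ with $0\le k<K$ such that the differences $d(e)=\eta_k(e)-\eta_{k+1}(e)$ have sum at most $m/K$. Fix this $k$. By symmetry, each copy of $e$ that is not recorded in $Y_k$ has conditional entropy $\eta_k(e)$. Since $Y_k$ records at most $2KNm$ edges,
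\begin{equation}\label{eq:subadd}
\log\tf(\Gamma[N])=\Ent(X)\le2KNm+N^2\sum_e\eta_k(e).
\end{equation}

Consider a triangle $T$ of $\Gamma$ with edges $e=uv$, $f=vw$ and $g=uw$. Interchanging $(w,N)$ and $(w,k+1)$ preserves $X_e$ and the information in $Y_k$, and it turns $X_f$ and $X_g$ into functions of $Y_{k+1}$. Hence, $\Ent(X_e\mid X_f,X_g,Y_k)\ge\eta_{k+1}(e)$. In the same way,
\[
\Ent(X_f\mid X_g,Y_k)\ge\Ent(X_f\mid X_e,X_g,Y_k)\ge\eta_{k+1}(f).
\]
The chain rule gives
\begin{equation}\label{eq:corr}
\eta_k(e)+\eta_k(f)+\eta_k(g)-\Ent(X_e,X_f,X_g\mid Y_k)\le d(e)+d(f).
\end{equation}

Let $\pi_e=\Pr(X_e=1\mid Y_k)$ and $\mu_T=\min\{\pi_e,\pi_f,\pi_g\}$. The left side of \eqref{eq:corr} is the expected Kullback--Leibler divergence of the conditional distribution of $(X_e,X_f,X_g)$ from the product of its marginals. The conditional distribution puts no mass on $(1,1,1)$. The divergence is therefore at least $-\log(1-\pi_e\pi_f\pi_g)\ge\mu_T^3$. Each edge lies in at most three triangles, so there are at most $m$ triangles, and
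\[
\sum_T\mathbb{E}\,\mu_T^3\le3m/K .
\]

For each value of $Y_k$, select from every triangle an edge that attains $\mu_T$. At least $\tau$ distinct edges are selected. A binary variable with mean $x$ has entropy at most $2\sqrt x$, and each unselected edge has entropy at most one. Taking expectations and applying H\"older's inequality, we obtain
\[
\sum_e\eta_k(e)\le m-\tau+2\sum_T\mathbb{E}\,\mu_T^{1/2}
\le m-\tau+2m^{5/6}(3m/K)^{1/6}.
\]
Together with \eqref{eq:subadd}, this proves the lemma with $\varepsilon_N=2(3/K)^{1/6}+2K/N$.
\end{proof}

\end{document}
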